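\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,microtype}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Packing densities of concave superballs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct lattice packings of the superball $|x_1|^p+\dots+|x_n|^p\leqslant 1$ that beat the Minkowski--Hlawka bound by a factor exponential in $n$, for $p\leqslant 2/25$ in $\R^n$ and for $p\leqslant 2/9$ in $\C^n$, in infinitely many dimensions. Gains of this size were known for $p>2$, by a method that cannot work for any $p\leqslant 2$. For $0<p\leqslant 1$ we also determine the optimal density in $\R^n$ up to a factor $C^n$, with $C$ independent of $p$. The convex range $1\leqslant p\leqslant 2$ remains open.
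\end{abstract}

\maketitle

\section{Introduction}

Suppose $F$ is $\R$ or $\C$, and $p$ is a positive real number. Put $d=[F:\R]$, and define the weight of a vector $x\in F^n$ by $w(x)=\sum_i|x_i|^p$. The set $B=\{w\leqslant 1\}$ is called a \emph{superball}. It is convex for $p\geqslant 1$, and is called concave for $p<1$; see \cite{JST} for packings of both kinds in dimension three. We are interested in its densest lattice packings when $p$ is fixed and $n$ is large.

For a lattice $\Lambda\subset F^n$, let $m(\Lambda)$ be the least weight of a nonzero vector, and set
\[
\rho(\Lambda)=\frac{\vol\{w\leqslant m(\Lambda)\}}{\covol\Lambda},\qquad \rho_p(F^n)=\sup_\Lambda\rho(\Lambda).
\]
The Minkowski--Hlawka theorem \cite{Hlawka} gives $\rho_p(F^n)\geqslant 1$. A lattice packs superballs with density $2^{-dn}\rho(\Lambda)$ if $p\geqslant 1$, and with density at least $2^{-dn/p}\rho(\Lambda)$ if $p\leqslant 1$. In both cases the power of two is, up to a polynomial factor, the density that the Minkowski--Hlawka theorem guarantees (see Section~\ref{sec:tools}). To improve the exponent in that bound, it therefore suffices to make $\rho_p(F^n)$ grow exponentially.

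Most known improvements are much smaller than this. Schmidt \cite{Schmidt} gained a factor linear in $n$ for general sets. For spheres, Venkatesh \cite{Venkatesh} gained $n\log\log n$ in infinitely many dimensions, and Klartag \cite{Klartag} gained $n^2$. An exponential gain for superballs was found by Rush and Sloane \cite{RushSloane}, for integers $p\geqslant 3$. Elkies, Odlyzko and Rush extended it as follows.

\begin{theorem}[\cite{EOR}]\label{thm:EOR}
For $p\geqslant 1$ we have $\rho_p(\R^n)\geqslant b_p^{\,n}e^{-o(n)}$, where
\[
b_p=\sup_{t>0}\frac{\int_\R e^{-|tx|^p}\,dx}{\sum_{k\in\Z}e^{-|tk|^p}}.
\]
The constant $b_p$ is larger than $1$ exactly when $p>2$.
\end{theorem}

These lattices are random sublattices of $\Z^n$. For $0<p\leqslant 2$ the function $e^{-w}$ is positive definite, and Poisson summation forces $b_p=1$. The same happens when $\Z$ is replaced by any other fixed lattice. This obstruction also limits the recent constructions of lattices with exponential kissing number to $p>2$; see \cite{BHLS}. We know of no earlier exponential improvement for any $p\leqslant 2$. We obtain one for small $p$.

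\begin{theorem}\label{thm:gain}
Suppose that $F=\C$ and $0<p\leqslant 2/9$, or that $F=\R$ and $0<p\leqslant 2/25$. Then there is $c>0$ such that
\[
\rho_p(F^n)\geqslant e^{cn}
\]
for infinitely many $n$.
\end{theorem}

We deduce this from Theorem~\ref{thm:gain-full}, which expresses $c$ in terms of the root discriminant of a tower of number fields. Rings of integers in such towers were used for sphere packing by Litsyn and Tsfasman \cite{LT}, who bounded the minimum by the inequality of arithmetic and geometric means. That inequality alone would prove Theorem~\ref{thm:gain} for $p$ up to about $0.08$ in $\C^n$ and about $0.03$ in $\R^n$. To go further we average over ideal lattices by Hecke's integral formula, as Gargava and Viazovska \cite{GV} did in their study of the mean number of lattice points.

As $p$ tends to zero, the gain per dimension is unbounded, and we can determine its order.

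\begin{theorem}[Theorem~\ref{thm:order-full}]\label{thm:order}
There is an absolute constant $c_0>0$ with the following property. For $0<p\leqslant 1$ and all $n$ sufficiently large in terms of $p$, the lattice packing density $\Pi_p(n)$ of the superball in $\R^n$ satisfies
\[
2^{-n/p}\left(\frac{c_0}{p}\right)^{n/2}\leqslant \Pi_p(n)\leqslant 2^{-n/p}\left(\frac{30}{p}\right)^{n/2}.
\]
\end{theorem}

\begin{remark}
We fall short of the convex range $1\leqslant p\leqslant 2$, in which the problem is usually posed, and in particular of the sphere. There our criterion requires towers that cannot exist if the generalized Riemann hypothesis (GRH) holds; see Remark~\ref{rmk:GRH} and Question~\ref{question}.
\end{remark}

\begin{remark}
The lattices of Theorem~\ref{thm:gain} are locally dense, with exponentially many close vectors. Indeed, suppose $\rho(\Lambda)\geqslant e^{cn}$, and define $\varepsilon>0$ by $(1-\varepsilon)^{d/p}=e^{-c/2}$. Averaging over $t\in F^n/\Lambda$ gives a center $t$ such that $w(x-t)\leqslant(1-\varepsilon)m(\Lambda)$ for at least $e^{cn/2}$ points $x\in\Lambda$. These points need not be equidistant from $t$, so we make no claim about kissing numbers.
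\end{remark}

\section{Outline and a sketch of the proof}

Here is the idea behind Theorem~\ref{thm:gain}. A Haar-random lattice has on average $\vol(S)/\covol\Lambda$ nonzero points in a set $S$. This count reaches $1$ at the Minkowski--Hlawka radius. An ideal lattice behaves differently. If it is scaled to have the covolume of the ring of integers, then every nonzero vector satisfies $\prod_i|x_i|\geqslant 1$, because a nonzero integral ideal has norm at least $1$.

Almost all the volume of a superball consists of points whose coordinates are distributed with density proportional to $e^{-\lambda|z|^p}$, for a suitable $\lambda$. When $p$ is small these coordinates are spread over many scales, and their geometric mean is small. If the discriminant is small too, then a typical point at the Minkowski--Hlawka radius has $\prod_i|x_i|<1$. So ideal lattices miss the bulk of that superball.

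It remains to count the lattice points outside the bulk. Hecke's formula at $s=1$ corresponds to the volume, and moving to $s>1$ discounts the points whose coordinates have a small product. The price is the ratio of $\zeta_K(s)$ to the residue of $\zeta_K$ at $1$. In a Galois tower this ratio is $O(n)$, which is negligible. We carry this out in Section~\ref{sec:gain}.

In Section~\ref{sec:order} we combine a $2$-tower with a $3$-tower to reach all large dimensions, and prove a matching upper bound. We then describe what the criterion says in the convex range.

\section{Conventions and tools}\label{sec:tools}

Lattices have full rank over $\R$, and $\C=\R^2$ carries Lebesgue measure. We write
\[
u=d/p,\qquad \omega=\vol\{z\in F:|z|\leqslant 1\}\in\{2,\pi\}.
\]
Error terms refer to $n\to\infty$ with all other parameters fixed. Computing $\int e^{-w}$ in two ways gives
\begin{equation}\label{eq:volume}
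\vol\{x\in F^n: w(x)\leqslant m\}=m^{un}\,\frac{\bigl(\omega\Gamma(1+u)\bigr)^n}{\Gamma(1+un)}.
\end{equation}

Suppose $p\leqslant 1$. Then $w$ is subadditive, so the translates of $\{w<m(\Lambda)/2\}$ by $\Lambda$ are disjoint, and they have density $2^{-un}\rho(\Lambda)$. For comparison, the Minkowski--Hlawka theorem applied to $B-B$ guarantees density of order $\vol B/\vol(B-B)$. The set $B-B$ lies in $\{w\leqslant 2\}$, and contains the product of the superballs in $F^{\lfloor n/2\rfloor}$ and $F^{\lceil n/2\rceil}$. By \eqref{eq:volume}, the guaranteed density is thus $2^{-un+O(\log n)}$.

A number field $K$ has \emph{type $F$} if all its archimedean completions are isomorphic to $F$. We write $n$ for the number of archimedean places and $D$ for the absolute value of the discriminant, so that the root discriminant is $D^{1/(dn)}$. Choosing one embedding for each place gives $K\subset F^n$, with $\covol\OO_K=d^{-n}\sqrt D$.

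A \emph{tower of type $F$} is an infinite Galois extension $\KK$ of a number field $k$, such that the finite subextensions have type $F$ and bounded root discriminants. The supremum $\delta$ of these root discriminants is the \emph{root discriminant of the tower}. A \emph{layer} is a finite Galois subextension $K/k$.

\subsection{Classical formulas}

Let $h$, $R$ and $\mu$ be the class number, the regulator and the number of roots of unity of $K$. Let $\kappa$ be the residue of $\zeta_K$ at $1$. For a field of type $F$, the class number formula reads
\begin{equation}\label{eq:classnumber}
\frac{\mu}{hR}=\frac{\omega^n}{\kappa\,\covol\OO_K}.
\end{equation}
Put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. The Hadamard product of the entire function $\xi(s)=s(s-1)D^{s/2}\Gamma_F(s)^n\zeta_K(s)$ gives
\begin{equation}\label{eq:hadamard}
\frac{\xi'}{\xi}(\sigma)=\sum_z\re\frac{1}{\sigma-z}\qquad(\sigma\geqslant 1),
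\end{equation}
where $z$ runs over the nontrivial zeros of $\zeta_K$ with multiplicity; see \cite{Stark}.

We write $\psi=\Gamma'/\Gamma$, and $\gamma$ for Euler's constant. We use the standard inequalities $\psi(y)<\log y-1/(2y)$ and $\psi'(y)<1/y+1/y^2$ for $y>0$. We also use Stirling's formula in the form
\begin{equation}\label{eq:stirling}
e^{1/(13y)}<\frac{\Gamma(1+y)}{\sqrt{2\pi y}\,(y/e)^y}<e^{1/(12y)}\qquad(y\geqslant 1).
\end{equation}

\subsection{Zeros and towers}

\begin{theorem}[Stark; {\cite[Lemma 3 and Theorem 3]{Stark}}]\label{thm:stark}
Suppose $K\neq\Q$ is a number field, and put $\eta=1/(4\log D)$.
\begin{enumerate}
\item The function $\zeta_K$ has at most one zero $z$ with $\re z\geqslant 1-\eta$ and $|\im z|\leqslant\eta$. Such a zero is real and simple.
\item If $K/k$ is Galois, then a simple zero of $\zeta_K$ in $(0,1)$ is a zero of $\zeta_M$ for some intermediate field $M$ with $[M:k]\leqslant 2$.
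\end{enumerate}
\end{theorem}

\begin{theorem}[Hajir--Maire--Ramakrishna; \cite{HMR}]\label{thm:HMR}
There is a tower of type $\C$ with $\delta<78.43$, and a tower of type $\R$ with $\delta<857.57$.
\end{theorem}

\section{Minima of ideal lattices}\label{sec:gain}

We begin with the family of lattices over which we average.

\begin{definition}
Let $K$ be a number field of type $F$. For a fractional ideal $\fa$ and $y\in\R^n$, the \emph{ideal lattice} $\Lambda(\fa,y)\subset F^n$ is obtained from $\fa$ by multiplying the $i$-th coordinate by $e^{y_i/d}$ for each $i$. Its covolume is $\nu(\fa,y)\covol\OO_K$, where $\nu(\fa,y)=N\fa\cdot e^{y_1+\dots+y_n}$.
\end{definition}

The next lemma rests on Hecke's unfolding of the theta function; compare \cite[Chapter XIII]{Lang}.

\begin{lemma}\label{lem:hecke}
Suppose $K$ has type $F$, and let $\lambda>0$ and $s>1$. Then there is an ideal lattice $\Lambda$ with $\covol\Lambda\leqslant\covol\OO_K$ and
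\[
\sum_{x\in\Lambda\smallsetminus\{0\}}e^{-\lambda w(x)}\leqslant e^s\,\frac{\zeta_K(s)}{\kappa}\cdot\frac{\bigl(\omega u\,\Gamma(us)\lambda^{-us}\bigr)^n}{\covol\OO_K}.
\]
\end{lemma}

\begin{proof}
Define $\ell\colon K^\times\to\R^n$ by $\ell(\alpha)=(d\log|\alpha_i|)_i$, and let $U=\ell(\OO_K^\times)$. Put $f(y)=\exp(-\lambda\sum_ie^{y_i/u})$. For the lattice $\Lambda(\fa,y)$, the sum in the lemma equals
\[
\Theta(\fa,y)=\sum_{\alpha\in\fa\smallsetminus\{0\}}f\bigl(y+\ell(\alpha)\bigr).
\]
Both $\Theta(\fa,y)$ and $\nu(\fa,y)$ are invariant under translation of $y$ by $U$. Integrate $\Theta\nu^s$ over $\R^n/U$, and group the elements $\alpha$ by the ideal they generate. The map $\OO_K^\times\to U$ has kernel of order $\mu$, so the generators of one ideal $(\alpha)$ contribute
\[
\mu\,(N\fa)^s\int_{\R^n}f\bigl(y+\ell(\alpha)\bigr)e^{s\sum_i y_i}\,dy
=\mu\,N(\alpha\fa^{-1})^{-s}\bigl(u\Gamma(us)\lambda^{-us}\bigr)^n.
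\]
Let $\fa_1,\dots,\fa_h$ represent the ideal classes. Every nonzero integral ideal occurs exactly once as $(\alpha)\fa_j^{-1}$ with $(\alpha)\subset\fa_j$. Hence
\[
\sum_{j=1}^h\int_{\R^n/U}\Theta(\fa_j,y)\,\nu(\fa_j,y)^s\,dy=\mu\,\zeta_K(s)\bigl(u\Gamma(us)\lambda^{-us}\bigr)^n.
\]

Use $y_1,\dots,y_{n-1}$ and $\sum_i y_i$ as coordinates. For each $j$, the part of $\R^n/U$ where $e^{-1}\leqslant\nu\leqslant 1$ then has measure $R$, by the definition of the regulator. These parts have total measure $hR$, and $\nu^s\geqslant e^{-s}$ on them. So at some point of one of them,
\[
\Theta(\fa_j,y)\leqslant e^s\,\frac{\mu}{hR}\,\zeta_K(s)\bigl(u\Gamma(us)\lambda^{-us}\bigr)^n.
\]
Substituting \eqref{eq:classnumber} finishes the proof.
\end{proof}

We bound $\zeta_K(s)/\kappa$ by the method of Stark's lower bound for the residue \cite[Lemma 4]{Stark}.

\begin{lemma}\label{lem:residue}
Fix a tower and a real number $s>1$. Then the layers $K$ satisfy $\zeta_K(s)/\kappa=O(n)$ as $n\to\infty$.
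\end{lemma}

\begin{proof}
Put $\eta=1/(4\log D)$. Minkowski's discriminant bound gives $n=O(\log D)$, and bounded root discriminant gives $\log D=O(n)$. So $\eta$ has order $1/n$, and we may assume $\eta\leqslant\min(1,s-1)$.

By Hermite's theorem, the tower contains only finitely many fields $M$ with $[M:k]\leqslant 2$. Their zeta functions have no zeros in some fixed neighborhood of $1$. Theorem~\ref{thm:stark} now shows that, for large $n$, every zero $z$ of $\zeta_K$ satisfies $|1-z|\geqslant\eta$.

Let $1\leqslant\sigma\leqslant 1+\eta$. Since $\re z\leqslant 1$, we have $|\sigma-z|\geqslant|1-z|\geqslant\eta$, and therefore $|1+\eta-z|\leqslant 2|\sigma-z|$. It follows that
\[
\re\frac{1}{\sigma-z}=\frac{\sigma-\re z}{|\sigma-z|^2}\leqslant 4\re\frac{1}{1+\eta-z}.
\]
The logarithmic derivatives of $\zeta_K$ and $\Gamma_F$ are negative on $(1,2]$. Summing over $z$ and using \eqref{eq:hadamard}, we obtain
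\[
\frac{\xi'}{\xi}(\sigma)\leqslant 4\,\frac{\xi'}{\xi}(1+\eta)\leqslant 4\left(1+\frac1\eta+\frac{\log D}{2}\right).
\]
Integration over $[1,1+\eta]$ gives $\xi(1+\eta)\leqslant e^9\xi(1)$. On the other hand,
\[
\xi(1)=\sqrt D\,\Gamma_F(1)^n\kappa,\qquad \xi(1+\eta)\geqslant\eta\sqrt D\,\Gamma_F(1+\eta)^n\zeta_K(1+\eta).
\]
The ratio $\Gamma_F(1)^n/\Gamma_F(1+\eta)^n$ is $e^{O(n\eta)}=O(1)$. Thus $\zeta_K(s)\leqslant\zeta_K(1+\eta)=O(\kappa/\eta)=O(n\kappa)$.
\end{proof}

The two lemmas combine into a bound that is valid for every $p>0$ and every tower.

\begin{theorem}\label{thm:gain-full}
Suppose there is a tower of type $F$ with root discriminant $\delta$. Let $p>0$ and $u=d/p$, and for $y>0$ put
\[
A(y)=\log\frac{\delta^{d/2}\,(y/e)^y}{d\omega u\,\Gamma(y)}.
\]
Then for each $s>1$, as $n$ runs over the numbers of archimedean places of the layers,
\[
\frac1n\log\rho_p(F^n)\geqslant\frac{A(us)}{s}-A(u)-o(1).
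\]
Moreover, the main term is positive for some $s>1$ whenever
\[
\delta<\Delta_F(p):=\left(d\omega\,\Gamma(1+u)\,e^{u-u\psi(u)}\right)^{2/d}.
\]
\end{theorem}

\begin{proof}
Let $K$ be a layer, and define $A_K$ in the same way as $A$, with the root discriminant of $K$ in place of $\delta$. Equivalently,
\begin{equation}\label{eq:AK}
e^{nA_K(y)}=\covol\OO_K\cdot\left(\frac{(y/e)^y}{\omega u\,\Gamma(y)}\right)^n.
\end{equation}
Since $s>1$, the quantity $A(us)/s-A(u)$ is a decreasing function of $\delta$. It is therefore enough to prove the first inequality with $A_K$ in place of $A$.

\smallskip
\noindent\textbf{Step 1: A lattice with large minimum.}

Put $y=us$ and $\lambda=y\,e^{-A_K(y)/y}$. By \eqref{eq:AK},
\[
\frac{\bigl(\omega u\,\Gamma(y)\lambda^{-y}\bigr)^n}{\covol\OO_K}=e^{-yn}.
\]
Lemmas~\ref{lem:hecke} and~\ref{lem:residue} provide a lattice $\Lambda$ with $\covol\Lambda\leqslant\covol\OO_K$ and $\sum_{x\neq0}e^{-\lambda w(x)}=O(ne^{-yn})$. Keeping only the term of one minimal vector, we find
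\begin{equation}\label{eq:minimum}
m(\Lambda)\geqslant\frac{yn-O(\log n)}{\lambda}=\bigl(1-o(1)\bigr)\,n\,e^{A_K(us)/(us)}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: Comparison with the volume.}

We have $\Gamma(1+un)=(un/e)^{un}e^{o(n)}$. So \eqref{eq:volume} and \eqref{eq:AK} give
\begin{equation}\label{eq:weight-n}
\frac{\vol\{w\leqslant n\}}{\covol\OO_K}=\frac{\bigl(\omega u\,\Gamma(u)(e/u)^u\bigr)^n}{\covol\OO_K}\,e^{o(n)}=e^{-nA_K(u)+o(n)}.
\end{equation}
Replacing the weight bound $n$ by $m(\Lambda)$ multiplies the volume by $(m(\Lambda)/n)^{un}$. By \eqref{eq:minimum}, this factor is at least $e^{nA_K(us)/s-o(n)}$. This proves the first claim.

\smallskip
\noindent\textbf{Step 3: The threshold.}

The function $s\mapsto A(us)/s-A(u)$ vanishes at $s=1$. Since $A'(y)=\log y-\psi(y)$, its derivative there is
\[
uA'(u)-A(u)=u-u\psi(u)+\log\bigl(d\omega\Gamma(1+u)\bigr)-\frac d2\log\delta=\frac d2\log\frac{\Delta_F(p)}{\delta}.
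\]
If $\delta<\Delta_F(p)$, the function is thus positive for $s$ slightly larger than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gain}]
The derivative of $\log\Gamma(1+u)+u-u\psi(u)$ with respect to $u$ is $1+1/u-u\psi'(u)$, which is positive. So $\Delta_F(p)$ is decreasing in $p$, and we need only check the two endpoints. For $u\geqslant 1$, the bound on $\psi$ and \eqref{eq:stirling} give
\[
\Gamma(1+u)\,e^{u-u\psi(u)}>\sqrt{2\pi eu}\;e^{1/(13u)}.
\]
For $F=\C$ and $p=2/9$ we have $u=9$, and for $F=\R$ and $p=2/25$ we have $u=25/2$. Hence
\[
\Delta_\C(2/9)>2\pi\sqrt{18\pi e}\;e^{1/117}>78.5,\qquad
\Delta_\R(2/25)>100\pi e\cdot e^{4/325}>864.
\]
So Theorem~\ref{thm:gain-full} applies to the towers of Theorem~\ref{thm:HMR}.
\end{proof}

\section{Densities in all dimensions and the convex range}\label{sec:order}

We now prove Theorem~\ref{thm:order}, with an upper bound that also covers nonlattice packings. Since we do not optimize $c_0$, the ring of integers itself is good enough here.

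\begin{theorem}\label{thm:order-full}
There is an absolute constant $c_0>0$ such that the following statements hold for $0<p\leqslant 1$ and all $n$ sufficiently large in terms of $p$.
\begin{enumerate}
\item\label{case:lower} The superball $B\subset\R^n$ has a lattice packing of density at least $2^{-n/p}(c_0/p)^{n/2}$.
\item\label{case:upper} Every packing of translates of $B$ has upper density at most $2^{-n/p}(30/p)^{n/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $u=1/p\geqslant 1$. Put $V=2\Gamma(1+u)(e/u)^u$. By \eqref{eq:volume} and \eqref{eq:stirling},
\begin{equation}\label{eq:V}
\vol\{w\leqslant n\}=V^ne^{o(n)},\qquad \frac{25}{p}<\frac{8\pi}{p}<V^2<\frac{8\pi e^{1/6}}{p}<\frac{30}{p}.
\end{equation}

We start with \eqref{case:lower}. By the Golod--Shafarevich theorem \cite{Roquette}, there are a real quadratic field $k_2$ with infinite Hilbert $2$-class field tower, and a cyclic cubic field $k_3$ with infinite Hilbert $3$-class field tower. Both towers are totally real. Their layers have all degrees $2^i$ and $3^j$ over $\Q$ respectively, with $i,j\geqslant 1$. The compositum of two such layers has degree $2^i3^j$ and is unramified over $k_2k_3$. So all these composita have the same root discriminant $\delta_0$.

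Because $\log 2/\log 3$ is irrational, the ratio of consecutive integers of the form $2^i3^j$ tends to $1$. We can therefore write $n=a+b$, where $a=2^i3^j$ and $2\leqslant b=o(n)$. Let $K$ be a compositum of degree $a$. Every nonzero $\alpha\in\OO_K$ has $|N\alpha|\geqslant 1$, and so $w(\alpha)\geqslant a$ by the inequality of arithmetic and geometric means. Hence
\[
\rho(\OO_K)\geqslant\bigl(V/\sqrt{\delta_0}\bigr)^ae^{-o(n)}.
\]
By the Minkowski--Hlawka theorem there is a lattice $\Lambda'\subset\R^b$ with $\rho(\Lambda')\geqslant 1$. Scale it so that $m(\Lambda')=m(\OO_K)$. The direct sum has the same minimum, and \eqref{eq:volume} gives
\[
\rho(\OO_K\oplus\Lambda')=\rho(\OO_K)\,\rho(\Lambda')\,\frac{\Gamma(1+ua)\Gamma(1+ub)}{\Gamma(1+un)}.
\]
The last factor is $e^{-o(n)}$, since $b=o(n)$. We obtain a lattice packing of density at least $2^{-n/p}(V/\sqrt{\delta_0})^ne^{-o(n)}$. By \eqref{eq:V}, we may take $c_0=25/\delta_0$.

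For \eqref{case:upper}, put $r=\lceil n/2\rceil^{-1/p}$. Suppose that all coordinates of a vector $x$ have absolute value less than $r$. Splitting the coordinates into two groups of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$, we can write $x=x'-x''$ with $w(x')<1$ and $w(x'')<1$. So the interiors of $B$ and $B+x$ meet. It follows that the centers of a packing are at distance at least $r$ from each other in the maximum norm, and the open cubes of side $r$ around them are disjoint. The upper density is therefore at most
\[
r^{-n}\vol B=\vol\{w\leqslant\lceil n/2\rceil\}=2^{-n/p}\,V^ne^{o(n)},
\]
and \eqref{eq:V} completes the proof.
\end{proof}

In the convex range, Theorem~\ref{thm:gain-full} relates the packing problem to bounds for discriminants.

\begin{corollary}\label{cor:disc}
If the lattice packing density of the sphere in $\R^n$ is $2^{-n+o(n)}$, then every tower of type $\C$ has $\delta\geqslant 2\pi e^{1+\gamma}=30.4\ldots$. If the lattice packing density of the cross-polytope in $\R^n$ is $2^{-n+o(n)}$, then every tower of type $\R$ has $\delta\geqslant 4e^{2+2\gamma}=93.7\ldots$.
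\end{corollary}

\begin{proof}
The hypotheses imply $\rho_2(\C^n)=e^{o(n)}$ and $\rho_1(\R^n)=e^{o(n)}$ respectively. In both cases $u=1$, and $\psi(1)=-\gamma$ gives $\Delta_\C(2)=2\pi e^{1+\gamma}$ and $\Delta_\R(1)=4e^{2+2\gamma}$. A tower with smaller root discriminant would contradict Theorem~\ref{thm:gain-full}.
\end{proof}

\begin{remark}\label{rmk:GRH}
The constants in Corollary~\ref{cor:disc} exceed the classical unconditional lower bounds for $\delta$, which are $22.3\ldots$ for type $\C$ and $60.8\ldots$ for type $\R$. Under GRH those lower bounds become $44.7\ldots$ and $215.3\ldots$; see \cite{Odlyzko}. For $p\geqslant 1$ we have $\Delta_\C(p)\leqslant\Delta_\C(1)=4\pi e^{2\gamma}<39.9$ and $\Delta_\R(p)\leqslant\Delta_\R(1)<93.8$. So better towers would enlarge the ranges in Theorem~\ref{thm:gain}, but under GRH none of them satisfies $\delta<\Delta_F(1)$.
\end{remark}

A different construction seems to be needed even for the rest of the concave range.

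\begin{question}\label{question}
Is $\limsup_{n\to\infty}\rho_p(\R^n)^{1/n}>1$ for every $0<p<1$? Does this hold for $p=1$?
\end{question}

\end{document}
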